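\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\maxflow}{\mathrm{maxflow}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Word}{\mathsf{Word}}
\newcommand{\Sort}{\mathsf{Sort}}

\title{DAG Projections from Words:\\ Short Proofs for Distances and Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haeupler, Jiang, and Saranurak proved that a directed graph with $n$ vertices and $m$ edges can be turned, in $m^{1+o(1)}$ time, into a DAG with $n^{o(1)}$ copies of each vertex that preserves either all distances within $1+1/\polylog(n)$, or all set-to-set maximum flows within $n^{o(1)}$. We give short proofs of both theorems, running times included.

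For distances, we divide each edge length by the roundtrip distance from its tail to a random set of landmarks. This removes the distance scales and the large clusters from the original argument, and extends the theorem to arbitrary nonnegative lengths. The only graph algorithm we import is Dijkstra's.

For flows, we show that one minimum-cost circulation either matches a vertex in both directions or separates it from a constant fraction of its cluster. A single loop with a single potential then replaces the directed non-stop cut-matching game and the recursion built on it.
\end{abstract}

\section{Introduction}

Many questions about distances and cuts in undirected graphs can be answered approximately on trees \cite{MN07,Rac02}. In directed graphs, DAGs are the natural substitute for trees. Haeupler, Jiang, and Saranurak \cite{HJS26a} showed that DAGs do this job well once vertices may be copied. In their terminology, a \emph{DAG projection} to $G=(V,E)$ is a DAG $G'$ with a map $\pi:V(G')\to V\cup\{\bot\}$. Its \emph{width} is $\max_{v\in V}|\pi^{-1}(v)|$, and its \emph{size} is $|E(G')|$.

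\paragraph{Approximating Distances.}
The DAG covers of \cite{AHW25,Fil25} lose at least a logarithmic factor in distances. The projections of \cite{HJS26a} lose only $1+1/\polylog(n)$. Their construction calls a directed low-diameter decomposition at every distance scale, and treats large and small clusters in different ways.

\paragraph{Approximating Maximum Flow.}
The same paper gave the first DAG that approximates all set-to-set maximum flows. Its fast construction rests on the directed non-stop cut-matching game of Fleischmann, Li, and Li \cite{FLL25a}, whose analysis uses partial vertex deletions and two potential functions. Around this game, \cite{HJS26a} build a recursion on sparse cuts and carry the discarded terminal edges up a hierarchy.

\subsection{Our Results}

We reprove the two main theorems of \cite{HJS26a}, which are Theorems 1.1 and 1.2 there. Table~\ref{tab} compares the proofs.

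\begin{theorem}[Distances]\label{thm:dist}
Let $G$ be a directed graph with nonnegative edge lengths, and let $1/\polylog(n)\le\eps\le 1$. With high probability, one can compute in $m^{1+o(1)}$ time a DAG projection $G'$ of width $n^{o(1)}$ and size $m^{1+o(1)}$ in which all $s,t\in V$ satisfy
\[
\dist_G(s,t)\le \dist_{G'}(\pi^{-1}(s),\pi^{-1}(t))\le(1+\eps)\dist_G(s,t).
\]
The map $\pi$ is a length-preserving homomorphism to $G$.
\end{theorem}

The original statement requires polynomially bounded integer lengths. Our bounds do not depend on the aspect ratio.

\begin{theorem}[Flows]\label{thm:flow}
Let $G$ be a directed graph with capacities in $\{1,\dots,\poly(n)\}$. With high probability, one can compute in $m^{1+o(1)}$ time a DAG projection $G'$ of width $n^{o(1)}$ and size $m^{1+o(1)}$ in which all $S,T\subseteq V$ satisfy
\[
\maxflow_G(S,T)\le\maxflow_{G'}(\pi^{-1}(S),\pi^{-1}(T))\le n^{o(1)}\maxflow_G(S,T).
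\]
\end{theorem}

A separate result, Theorem 1.3 of \cite{HJS26a}, implements their constructions in parallel from oracles on DAGs. We do not reprove it or the reductions derived from it. Our comparison therefore leaves out the bootstrapping that it requires.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
 & Sequential proof in \cite{HJS26a} & This paper\\
\hline\hline
Distances & $O(\log n)$ distance scales & one rescaled length function\\
 & large and small clusters & every cluster is small\\
 & low-diameter decomposition, cited & proved in half a page\\
\hline
Flows & directed non-stop game, cited & one loop, analyzed in full\\
 & recursion on sparse cuts & all clusters advance together\\
 & terminal edges discarded and carried up & nothing is discarded\\
 & flows rerouted through expanders & one cut inequality\\
 & maximum flow solver \cite{CKL22} & minimum-cost flow solver \cite{CKL22}\\
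\hline
\end{tabular}
\caption{The ingredients of the two proofs.}\label{tab}
\end{table}

\subsection{Related Work}

We keep two ideas of \cite{HJS26a}. The first, which they trace to Cohen's hopsets \cite{Coh00}, is to recurse on much smaller clusters and to skip the middle of a path with shortest-path trees. The second is to put a hub between two copies of a recursively built DAG, and Lemma~\ref{lem:route} is the routing argument from their overview. Their later paper \cite{HJS26b} preserves cost and congestion simultaneously, using length-constrained expander hierarchies and bounded-width path covers.

Our landmarks are sampled as in Thorup and Zwick \cite{TZ05}. Partitioning at a scale proportional to the distance from a set of terminals appears in \cite{CKR04}. Lemma~\ref{lem:ldd} is essentially the decomposition of \cite{BNW22}; see \cite{Li25} for better bounds. Our proof of it combines exponential radii \cite{Bar96} with the random pivots of \cite{CFHP03} and a weighted form of Fineman's antisymmetry argument \cite{Fin18}.

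Bottom-up hierarchies come from \cite{LRW25,BBLST25}, and the latter also attaches a star to each cluster. The random projections and the potential in Section~\ref{sec:ed} follow Khandekar, Rao, and Vazirani \cite{KRV09}, with a one-sided threshold as in \cite{RST14}. Continuing the game in all clusters at once is the warm start that \cite{FLL25b} introduced for undirected graphs. Circulations were used to symmetrize directed cuts in \cite{LTW23}.

What we add is the use of rescaled lengths in Section~\ref{sec:landmarks}, the short proof of Lemma~\ref{lem:ldd}, and the two-layer circulation of Lemma~\ref{lem:circ} with the resulting deletion-free decomposition.

\subsection{Organization}

Section~\ref{sec:overview} explains the ideas and Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:dist} and~\ref{sec:flow} prove Theorems~\ref{thm:dist} and~\ref{thm:flow}, and can be read in either order.

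\section{Overview}\label{sec:overview}

Both DAGs are described by a \emph{word}, that is, a sequence of vertices with repetitions. The paths of the DAG are the walks that occur as subsequences of the word.

\paragraph{Distance DAG Projections.}
Sample about $\sigma=n^{o(1)}$ landmarks, and let $\rho(v)$ be the roundtrip distance from $v$ to the nearest one. Consider a shortest path of length $L$. Between its first and last vertices with $\rho\le\delta L$, we can travel through a landmark at extra cost $\delta L$. The remaining prefix and suffix have length at most $1/\delta$ under the rescaled lengths $\ell(u,v)/\rho(u)$, \emph{whatever $L$ is}. So a decomposition of the rescaled graph into clusters of constant radius serves all distance scales. Each cluster lies in a ball that contains no landmark, so it has at most $n/\sigma$ vertices and we can recurse.

\paragraph{Congestion DAG Projections.}
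The main work is to compute a directed expander decomposition. A cut-matching game on a directed graph needs a flow from a set $A$ to a set $B$ and another flow back. Trouble arises when the two flows serve different vertices. We compute them together as one circulation, so every vertex is served equally in both directions. The dual solution orders the vertices, reverses little capacity, and separates the unserved vertices of $A$ from those of $B$. We measure progress by a sum over pairs of vertices in a common cluster. Matching a pair and separating a pair both reduce this sum.

\section{Preliminaries}\label{sec:prelim}

The input graph $G=(V,E)$ has $n$ vertices and $m\ge n/2$ edges, with lengths $\ell$ or capacities $c$. We remove loops and merge parallel edges. The letter $n$ always refers to the input, including in recursive calls. ``With high probability'' (w.h.p.) means with probability $1-n^{-a}$ for any desired constant $a$, and the constants in $\Theta(\cdot)$ are chosen large enough for this. Arithmetic operations have unit cost. Throughout,
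\[
k=\bigl\lceil\sqrt{\log_2 n}\,\bigr\rceil,\qquad \sigma=2^k,\qquad\text{so that }\sigma=n^{o(1)}\text{ and }\sigma^k\ge n.
\]

\paragraph{Graphs.}
The \emph{roundtrip distance} $\rt(u,v)=\dist(u,v)+\dist(v,u)$ is symmetric and satisfies the triangle inequality. We write $\partial_H(X)$ for the total capacity of the edges of $H$ leaving $X$. An \emph{ordered partition} is a sequence of nonempty \emph{clusters} that partitions the vertices. An edge is \emph{reversed} if it goes from a later cluster to an earlier one.

\paragraph{Words.}
Let $W=w_1\cdots w_N$ be a word over the vertices of a graph $H$. Its \emph{width} is the largest number of occurrences of one vertex. Products and powers of words denote concatenation. The DAG $D(H,W)$ has vertices $1,\dots,N$ and map $\pi(i)=w_i$. It has an edge $(i,j)$ whenever $i<j$ and $(w_i,w_j)\in E(H)$, with the same length or capacity. If $W$ has width $w$, this DAG has at most $w^2|E(H)|$ edges and can be built in $O(N+w^2|E(H)|)$ time.

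A walk in $H$ \emph{fits} $W$ if its vertex sequence is a subsequence of $W$. These walks are exactly the images of the paths of $D(H,W)$. Suppose that $P$ fits $W$, that $P'$ fits $W'$, and that the last vertex of $P$ equals, or has an edge to, the first vertex of $P'$. Then the combined walk fits $WW'$.

\paragraph{Circulations.}
Section~\ref{sec:flow} uses the following standard tools.

\begin{fact}\label{fact:mcf}
In a network with $O(m)$ arcs and polynomially bounded integer capacities and costs, the following can be computed w.h.p.\ in $m^{1+o(1)}$ time.
\begin{enumerate}[(a)]
\item A minimum-cost circulation and integer potentials $y$ such that the \emph{reduced cost} $\mathrm{cost}(u,v)+y(v)-y(u)$ is nonnegative on unsaturated arcs and nonpositive on arcs that carry flow.
\item For a given flow, the endpoints and values of the paths in a decomposition into paths and cycles. The number of paths is linear in the size of the network.
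\end{enumerate}
\end{fact}

The circulation is computed by \cite{CKL22}. The potentials are the negated distances from a virtual source in the residual graph, computed by \cite{BNW22}. Part (b) is the usual application of dynamic trees \cite{ST83}.

\section{Distance DAG Projection Construction}\label{sec:dist}

We use the following decomposition, which is proved in Section~\ref{sec:ldd}.

\begin{lemma}\label{lem:ldd}
Let $H$ be a directed graph with at most $n$ vertices and nonnegative lengths $\lambda$. One can sample an ordered partition of $H$ such that
\begin{enumerate}[(a)]
\item every edge $e$ is reversed with probability $O(\log^2n)\cdot\lambda(e)$, and
\item w.h.p., every cluster $C$ has a vertex $r$ with $\rt_H(r,v)\le 1/3$ for all $v\in C$.
\end{enumerate}
The running time is $O((|V(H)|+|E(H)|)\log^2n)$ w.h.p.
\end{lemma}

\subsection{DAG Projections via Landmarks}\label{sec:landmarks}

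Set $\delta=\eps/k$, $J=\Theta(\log n)$, and $q=\Theta(\delta^{-1}\log^2n)$. For nonempty $U\subseteq V$ we define a word $\Word(U)$, and we output $G'=D(G,\Word(V))$. If $U$ is a single vertex, the word is that vertex. Otherwise we take three steps, measuring distances in $G[U]$.

\paragraph{Step 1 (landmarks).}
Sample $\Theta(\sigma\log n)$ \emph{landmarks} from $U$, uniformly and independently. For each landmark $x$, list a shortest-path tree into $x$ with children before parents, and then a shortest-path tree out of $x$ with parents before children. Let $T$ be the concatenation of all these lists. If $u$ reaches a landmark $x$ and $x$ reaches $v$, then a walk from $u$ to $v$ of length $\dist(u,x)+\dist(x,v)$ fits $T$.

\paragraph{Step 2 (rescaling).}
Let $\rho(v)\in[0,\infty]$ be the minimum of $\rt(v,x)$ over the landmarks $x$. Let $H$ be the subgraph induced by $\{v\in U:\rho(v)>0\}$, with lengths
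\[
\lambda(u,v)=\ell(u,v)/\rho(u),
\]
read as $0$ when $\rho(u)=\infty$. Draw $J$ independent ordered partitions $\mathcal P_1,\dots,\mathcal P_J$ of $H$ from Lemma~\ref{lem:ldd}.\footnote{To keep numbers short on integer inputs, round $\lambda$ up to multiples of $1/n$. This adds at most $1$ to the length of a simple path, which affects only the constant in $q$.}

\paragraph{Step 3 (recursion).}
Compute $\Word(C)$ for every cluster $C$ of every $\mathcal P_j$. Taking the clusters of each partition in order, return
\[
\Word(U)=Y\,T\,Y,\qquad\text{where}\qquad Y=\prod_{j=1}^{J}\Bigl(\prod_{C\in\mathcal P_j}\Word(C)\Bigr)^{q}.
\]

\begin{lemma}\label{lem:small}
W.h.p., every cluster in Step 2 has fewer than $|U|/\sigma$ vertices.
\end{lemma}
\begin{proof}
W.h.p., for every $r\in U$, one of the $\lceil|U|/\sigma\rceil$ vertices closest to $r$ in roundtrip distance is a landmark, with ties broken in advance. Then the ball $\{v\in U:\rt(r,v)<\rho(r)\}$ has fewer than $|U|/\sigma$ vertices. We show that each cluster $C$ lies in such a ball.

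Let $r$ be given by Lemma~\ref{lem:ldd}(b), and let $v\in C$. Some closed walk through $r$ and $v$ has $\lambda$-length at most $1/3$. Let $L$ be its $\ell$-length. It suffices to show $L<\rho(r)$, which is clear if $\rho(r)=\infty$. Otherwise, every vertex $u$ of the walk has $\rho(u)\le\rho(r)+L$ by the triangle inequality. Summing $\ell(u,u')=\lambda(u,u')\rho(u)$ along the walk gives $L\le(\rho(r)+L)/3$. Hence $L\le\rho(r)/2<\rho(r)$.
\end{proof}

We abort if a cluster is too large. The recursion therefore has depth at most $k$, and each vertex takes part in at most $(k+1)J^k=n^{o(1)}$ calls. In particular, we can take union bounds over all calls.

\subsection{Analysis: Approximation}

\begin{lemma}\label{lem:stretch}
W.h.p., the following holds for every call and every integer $i\ge0$ with $|U|\le\sigma^i$. If $s,t\in U$ and $L=\dist_{G[U]}(s,t)$ is finite, then some walk from $s$ to $t$ of length at most $(1+i\delta)L$ fits $\Word(U)$.
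\end{lemma}
\begin{proof}
We use induction on $i$; the case $|U|=1$ is trivial. Fix a shortest path $P$ from $s$ to $t$. Call a vertex $v$ \emph{near} if $\rho(v)\le\delta L$.

First consider a subpath $P'$ of $P$ with no near vertex. It lies in $H$ and has $\lambda$-length at most $1/\delta$. Each $\mathcal P_j$ reverses at most $q/2$ of its edges in expectation. By Markov's inequality, with probability at least $1-2^{-J}$, some $\mathcal P_j$ reverses fewer than $q$. This holds w.h.p.\ for all of the polynomially many choices of $s$, $t$, and $P'$.

The reversed edges cut $P'$ into at most $q$ pieces, and each piece visits clusters of $\mathcal P_j$ in order. By induction, the segment of a piece inside a cluster $C$ can be replaced by a walk with the same endpoints that fits $\Word(C)$ and is at most $1+(i-1)\delta$ times as long. So $P'$ has a replacement that fits $Y$ and is at most $1+(i-1)\delta$ times as long.

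If $P$ has no near vertex, we are done. Otherwise let $u$ and $v$ be its first and last near vertices. Replace the parts of $P$ strictly before $u$ and strictly after $v$ by walks that fit $Y$. Choose a landmark $x$ with $\rt(u,x)\le\delta L$, and replace the part from $u$ to $v$ by the walk through $x$ that fits $T$. Its length is
\[
\dist(u,x)+\dist(x,v)\le\rt(u,x)+\dist(u,v)\le\delta L+\dist(u,v).
\]
The whole walk fits $YTY$ and has length at most $(1+(i-1)\delta)L+\delta L$.
\end{proof}

Taking $U=V$ and $i=k$ gives the upper bound in Theorem~\ref{thm:dist}. The lower bound holds because each path of $G'$ maps to a walk of $G$ of the same length.

\subsection{Analysis: Size and Complexity}

Let $w_i$ bound the width of $\Word(U)$ for $|U|\le\sigma^i$. The clusters of one partition are disjoint, so we can take $w_0=1$ and $w_i=2Jq\,w_{i-1}+O(\sigma\log n)$. Hence
\[
w_k\le O(\sigma\log n)\cdot(2Jq)^k=\Bigl(\frac{\log n}{\eps}\Bigr)^{O(\sqrt{\log n})}=n^{o(1)},
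\]
and $G'$ has at most $w_k^2m=m^{1+o(1)}$ edges.

Apart from recursion, a call runs Dijkstra's algorithm $O(\sigma\log n)$ times, samples $J$ partitions, and writes at most $w_k|U|$ letters. This takes $n^{o(1)}$ time per vertex and edge of $G[U]$. Each vertex and edge takes part in $n^{o(1)}$ calls, so the total time is $m^{1+o(1)}$. To finish the proof of Theorem~\ref{thm:dist}, it remains to prove Lemma~\ref{lem:ldd}.

\subsection{Low-Diameter Decomposition via Quicksort}\label{sec:ldd}

\begin{proof}[Proof of Lemma~\ref{lem:ldd}]
Let $\gamma=\Theta(\log n)$. We output $\Sort(V(H))$, where $\Sort(\emptyset)$ is empty. For $U\ne\emptyset$, pick a uniform pivot $r\in U$ and a radius $R$ with $\Pr[R\ge x]=e^{-\gamma x}$. With distances in $H[U]$, let $B^+=\{v:\dist(r,v)\le R\}$ and $B^-=\{v:\dist(v,r)\le R\}$. Then $\Sort(U)$ is the sequence
\[
\Sort(B^-\setminus B^+),\qquad B^+\cap B^-,\qquad\Sort(U\setminus(B^+\cup B^-)),\qquad\Sort(B^+\setminus B^-).
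\]
Each call puts its pivot in the finished cluster $B^+\cap B^-$, so at most $n$ radii are drawn. W.h.p.\ all of them are at most $1/6$, which gives (b).

Say that a call \emph{hits} $v$ if $v\in B^+$. We claim that $v$ is hit $O(\log n)$ times, in expectation and w.h.p. For the current set $U$ containing $v$, put
\[
p_x=e^{-\gamma\,\dist(x,v)}\quad(x\in U),\qquad\Psi=\sum_{x\in U}p_x\in[1,n].
\]
Put $\Psi=0$ once $v$ is in a finished cluster. Passing to a subgraph cannot increase $\Psi$. Given that the call hits $v$, the pivot is $r$ with probability $p_r/\Psi$. After the hit, $v$ is either finished or in $B^+\setminus B^-$, and every $x$ in that set has $\dist(r,x)<\dist(x,r)$. This inequality holds for at most one ordering of each pair. So the expected new value of $\Psi$ is at most
\[
\frac1\Psi\sum_{r,x:\ \dist(r,x)<\dist(x,r)}p_rp_x\le\frac\Psi2.
\]
Thus the value of $\Psi$ after the $j$-th hit, taken as $0$ if there is none, has expectation at most $n2^{-j}$. A further hit requires $\Psi\ge1$, so it has probability at most $n2^{-j}$. This proves the claim. The same bound holds for membership in $B^-$ by symmetry.

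An edge that goes backward between the four blocks either leaves $B^+$ or enters $B^-$. Let $e=(u,v)$ be an edge of $H[U]$. Given the pivot and given $u\in B^+$, memorylessness of $R$ shows that $v\notin B^+$ with probability at most $\gamma\lambda(e)$. Sum this over the expected $O(\log n)$ hits of $u$, and argue symmetrically for $B^-$ and $v$. This gives (a).

Finally, Dijkstra's algorithm stopped at radius $R$ scans only the edges incident to $B^+\cup B^-$. The call on the remaining vertices reuses the array that stores $U$. The claim therefore also gives the running time.
\end{proof}

\section{Congestion DAG Projection Construction}\label{sec:flow}

For vertex weights $d$, write $d(X)=\sum_{v\in X}d(v)$. Section~\ref{sec:hubs} derives Theorem~\ref{thm:flow} from the following weak expander decomposition, and Sections~\ref{sec:circ} and~\ref{sec:ed} prove it.

\begin{lemma}\label{lem:ed}
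Given polynomially bounded weights $d:V\to\mathbb Z_{\ge0}$, one can compute w.h.p., in $m^{1+o(1)}$ time, an ordered partition $\mathcal P$ of $G$ such that
\begin{enumerate}[(a)]
\item the reversed edges have total capacity at most $d(V)/(2\sigma)$, and
\item every $X\subseteq V$ satisfies $\sum_{C\in\mathcal P}\min\{d(C\cap X),d(C\setminus X)\}\le O(\sigma\log^4n)\cdot\partial_G(X)$.
\end{enumerate}
\end{lemma}

Refining $\mathcal P$ cannot increase the left side of (b).

\subsection{Congestion DAG Projections via Expander Decomposition}\label{sec:hubs}

\paragraph{Step 1 (hierarchy).}
Let $F_1=E$. Given $F_i$, let $d_i(v)$ be the total capacity of the edges of $F_i$ incident to $v$. Apply Lemma~\ref{lem:ed} to $d_i$ to get $\mathcal P_i$, and let $F_{i+1}\subseteq E$ be its set of reversed edges. Then $c(F_{i+1})\le c(F_i)/\sigma$, so $F_{t+1}=\emptyset$ for some $t=O(\sqrt{\log n})$.

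\paragraph{Step 2 (the word).}
Let $W_0(U)$ list $U$ in any order. For $i\ge1$, define
\[
W_i(U)=\prod_C\ W_{i-1}(C)\ h_{i,C}\ W_{i-1}(C),
\]
where $C$ runs in order over the nonempty intersections of $U$ with the clusters of $\mathcal P_i$. The letter $h_{i,C}$ is a new vertex, called a \emph{hub}. In $W_t(V)$, the sets $C$ at level $i$ form a partition of $V$ that refines $\mathcal P_i$.

Let $G^+$ be $G$ together with these hubs and, for each hub $h_{i,C}$ and each $v\in C$, edges $(v,h_{i,C})$ and $(h_{i,C},v)$ of capacity $d_i(v)$. We output $G'=D(G^+,W_t(V))$, with the copies of hubs mapped to $\bot$. The word has width $2^t$, and $G^+$ has at most $m+2tn$ edges. This gives the width, size, and running time in Theorem~\ref{thm:flow}.

\paragraph{Analysis.}
A \emph{shortcut} takes a subpath from $u$ to $v$ whose first and last edges lie in the same $F_j$, and replaces it by $u,h_{j,C},v$ for a hub with $u,v\in C$.

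\begin{lemma}\label{lem:route}
Suppose $W_i(U)$ occurs in the construction, and $P$ is a path in $G[U]$ with no edge in $F_{i+1}$. Then shortcuts on edge-disjoint subpaths turn $P$ into a walk that fits $W_i(U)$.
\end{lemma}
\begin{proof}
If $i=0$, then $P$ is a single vertex. If $i\ge1$, then $\mathcal P_i$ reverses no edge of $P$, so $P$ visits the sets $C$ in order. Consider its segment in one set $C$. If this segment avoids $F_i$, apply induction. Otherwise, shortcut through $h_{i,C}$ from the tail of its first $F_i$-edge to the head of its last one. Apply induction to the prefix and the suffix, using one copy of $W_{i-1}(C)$ for each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
We may assume $S\cap T=\emptyset$, as otherwise all the values are infinite.

For the lower bound, decompose a maximum flow from $S$ to $T$ into simple paths, and apply Lemma~\ref{lem:route} to each with $i=t$ and $U=V$. No edge of $G$ gains load. A path uses $(u,h_{j,C})$ at most once, and only if it originally left $u$ by an edge of $F_j$. So this edge has load at most $d_j(u)$, and edges out of hubs are symmetric. The new flow is feasible in $G^+$ and all its walks fit $W_t(V)$. It therefore lifts to a feasible flow of the same value in $G'$.

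For the upper bound, let $X\supseteq S$ be the source side of a minimum cut between $S$ and $T$. Form $X^+$ by adding each hub $h_{i,C}$ with $d_i(C\cap X)\ge d_i(C\setminus X)$. By Lemma~\ref{lem:ed}(b),
\[
\partial_{G^+}(X^+)=\partial_G(X)+\sum_{h_{i,C}}\min\{d_i(C\cap X),d_i(C\setminus X)\}\le O(t\sigma\log^4n)\cdot\partial_G(X).
\]
The copies of $X^+$ form a cut of $G'$ between $\pi^{-1}(S)$ and $\pi^{-1}(T)$. Each edge of $G^+$ has at most $4^t$ copies, so this cut has capacity at most $2^{O(\sqrt{\log n})}\maxflow_G(S,T)$.
\end{proof}

\subsection{Matching or Separating via One Circulation}\label{sec:circ}

\begin{lemma}\label{lem:circ}
Let $C\subseteq V$ be the disjoint union of $A$ and $B$, where $d(A)\le d(C)/2$. Let $K\le\poly(n)$ be a positive integer. One application of Fact~\ref{fact:mcf} yields an ordered partition $\mathcal Q$ of $C$ and weights $\mu_{ab}=\mu_{ba}\ge0$ for $a\in A$ and $b\in B$, with the following properties. Here $\mu$ is zero on other pairs, and $\mu(v)=\sum_u\mu_{uv}$.
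\begin{enumerate}[(i)]
\item Every $v\in C$ has $\mu(v)\le2d(v)$.
\item For every $a\in A$, either $\mu(a)=d(a)$, or $\mathcal Q$ separates $a$ from a subset of $B$ of weight at least $d(C)/4$.
\item The edges of $G[C]$ reversed by $\mathcal Q$ have total capacity at most $d(C)/K$.
\item For every $X\subseteq C$, the pairs $\{a,b\}$ with exactly one member in $X$ have total $\mu$-weight at most $3K\,\partial_{G[C]}(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take two copies of $G[C]$ with capacities $Kc$ and cost $0$, and write $v_1,v_2$ for the copies of $v$. Give each vertex one \emph{transfer arc}:
\begin{itemize}
\item for $a\in A$, the arc $(a_2,a_1)$, with capacity $d(a)$ and cost $-1$;
\item for $b\in B$, the arc $(b_1,b_2)$, with capacity $2d(b)$ and cost $0$.
\end{itemize}
Compute a minimum-cost circulation $f$ and potentials $y$. In the first copy, $f$ is a flow from $A$ to $B$. Decompose it, and let $\mu_{ab}$ be the amount sent from $a$ to $b$. Let $\mathcal Q$ group the vertices by the pair $(y(v_1),y(v_2))$, in increasing lexicographic order.

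(i) The value $\mu(v)$ is the flow on the transfer arc of $v$.

(ii) If the transfer arc of $a\in A$ is unsaturated, then $y(a_1)>y(a_2)$. If that of $b\in B$ is unsaturated, then $y(b_1)\le y(b_2)$. So $\mathcal Q$ separates all such $a$ from all such $b$. The total flow into $B$ is at most $d(A)$, so the saturated vertices of $B$ have weight at most $d(A)/2$. The others have weight at least $d(B)-d(A)/2\ge d(C)/4$.

(iii) A reversed edge $e$ has a copy of reduced cost at most $-1$. That copy is saturated, so it carries $Kc(e)$. The sum of flow times reduced cost over all arcs equals the cost of $f$, which is at least $-d(A)$. No term of this sum is positive, so (iii) follows.

(iv) Let $\mu^+$ be the weight of the pairs with $a\in X$ and $b\notin X$. Let $\mu^-$ be the weight of those with $a\notin X$ and $b\in X$. The paths counted by $\mu^+$ leave $X$ in the first copy, so $\mu^+\le K\partial_{G[C]}(X)$. The difference
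\[
\mu^--\mu^+=\sum_{b\in B\cap X}\mu(b)-\sum_{a\in A\cap X}\mu(a)
\]
is the net amount that transfer arcs deliver to $X$ in the second copy. This amount must leave along edges of that copy, so it is also at most $K\partial_{G[C]}(X)$. Hence $\mu^++\mu^-\le3K\partial_{G[C]}(X)$.
\end{proof}

\subsection{Expander Decomposition via Circulations}\label{sec:ed}

We now prove Lemma~\ref{lem:ed}. We may assume $d(V)>0$, and we leave clusters of weight zero untouched.

\paragraph{Algorithm.}
Set $\tau=\Theta(\log^2n)$ and $K=2\sigma\tau$. We maintain an ordered partition $\mathcal P$, initially $(V)$, and an implicit $n\times n$ matrix $M$, initially the identity. Repeat the following for $\tau$ rounds.
\begin{enumerate}
\item Draw $g\in\{-1,1\}^V$ uniformly, and let $z=Mg$.
\item In each cluster $C$, let $\eta$ be a $d$-weighted median of $z$. Of the two sets $\{v\in C:z_v>\eta\}$ and $\{v\in C:z_v<\eta\}$, let $A$ be one with the larger value of $\sum_v d(v)(z_v-\eta)^2$. Apply Lemma~\ref{lem:circ} to $A$ and $B=C\setminus A$.
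\item Toss a fair coin. On heads, \emph{split}: replace each cluster by its partition $\mathcal Q$. On tails, \emph{average}: replace $M$ by $NM$, where
\[
(Nx)_v=x_v+\frac1{4d(v)}\sum_u\mu_{uv}(x_u-x_v).
\]
Here $\mu$ collects the weights from all clusters, and $(Nx)_v=x_v$ if $d(v)=0$.
\end{enumerate}
Return $\mathcal P$.

\paragraph{Complexity and reversed edges.}
We store $M$ as a product of at most $\tau$ matrices, each with $O(m)$ nonzero entries. One application of Fact~\ref{fact:mcf} to a disjoint union of networks serves all clusters in a round. The total time is thus $m^{1+o(1)}$.\footnote{Logarithmic precision suffices for $z$. Its entries lie in $[-1,1]$, so an error of $\xi$ per entry changes the drop in Lemma~\ref{lem:drop} by $O(\xi\,d(V)^2)$.} By Lemma~\ref{lem:circ}(iii), the reversed edges have total capacity at most $\tau d(V)/K=d(V)/(2\sigma)$. This is part (a).

\paragraph{Correctness (potential).}
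Let $p_v$ be row $v$ of $M$, and define
\[
\Phi=\sum_{C\in\mathcal P}\ \sum_{\{u,v\}\subseteq C}d(u)d(v)\|p_u-p_v\|^2 .
\]
For any vectors or scalars $x_v$, expanding the squares gives
\begin{equation}\label{eq:var}
\sum_{\{u,v\}\subseteq C}d(u)d(v)\|x_u-x_v\|^2=d(C)\sum_{v\in C}d(v)\|x_v\|^2-\Bigl\|\sum_{v\in C}d(v)x_v\Bigr\|^2 .
\end{equation}

\begin{lemma}\label{lem:drop}
Each round decreases $\Phi$ by $\Omega(\Phi/\log n)$ in expectation.
\end{lemma}
\begin{proof}
Fix a cluster $C$. Put $\mathcal E=\sum_{a\in A,b\in B}\mu_{ab}\|p_a-p_b\|^2$ and $s_v=\sum_u\mu_{uv}(p_u-p_v)$. Then $\sum_{v\in C}s_v=0$ and $\sum_{v\in C}\langle p_v,s_v\rangle=-\mathcal E$. By Cauchy--Schwarz and Lemma~\ref{lem:circ}(i), we also have $\|s_v\|^2\le2d(v)\sum_u\mu_{uv}\|p_u-p_v\|^2$. So averaging preserves $\sum_{v\in C}d(v)p_v$ and changes $\sum_{v\in C}d(v)\|p_v\|^2$ by
\[
\sum_{v\in C:\,d(v)>0}\Bigl(\frac{\langle p_v,s_v\rangle}{2}+\frac{\|s_v\|^2}{16d(v)}\Bigr)\le-\frac{\mathcal E}2+\frac{\mathcal E}4 .
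\]
By \eqref{eq:var}, averaging lowers the contribution of $C$ to $\Phi$ by at least $d(C)\mathcal E/4$. Splitting removes the terms of the pairs that $\mathcal Q$ separates. Both drops are nonnegative, and their sum is at least
\[
\Delta_C=\sum_{a\in A,\,b\in B}\omega_{ab}\|p_a-p_b\|^2,\quad\text{where}\quad
\omega_{ab}=\frac{d(C)}4\mu_{ab}+d(a)d(b)\,\mathbf 1[\mathcal Q\text{ separates }a,b].
\]
In either case of Lemma~\ref{lem:circ}(ii), we have $\sum_b\omega_{ab}\ge d(a)d(C)/4$.

Let $\Lambda=8\ln n$. Call $g$ \emph{good} if $(z_u-z_v)^2\le\Lambda\|p_u-p_v\|^2$ for all $u,v$. The choice of $A$ ensures $|z_a-z_b|\ge|z_a-\eta|$ for $a\in A$ and $b\in B$. So for good $g$,
\begin{align*}
\Lambda\Delta_C\ge\frac{d(C)}4\sum_{a\in A}d(a)(z_a-\eta)^2
&\ge\frac{d(C)}8\sum_{v\in C}d(v)(z_v-\eta)^2\\
&\ge\frac18\sum_{\{u,v\}\subseteq C}d(u)d(v)(z_u-z_v)^2 ,
\end{align*}
where the last step is \eqref{eq:var} with $x_v=z_v-\eta$. Define $\Phi_z$ like $\Phi$, with $z_v$ in place of $p_v$. Summing over clusters and averaging over the coin, the expected drop for a good $g$ is at least $\Phi_z/(16\Lambda)$.

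Since $z_u-z_v=\langle p_u-p_v,g\rangle$, we have $\Ex[\Phi_z]=\Phi$ and $\Phi_z\le n\Phi$. By Hoeffding's inequality, $g$ fails to be good with probability at most $\binom n2\cdot2e^{-\Lambda/2}\le n^{-2}$. Hence $\Ex[\Phi_z\mathbf 1_{\text{good}}]\ge\Phi/2$, and the expected drop is at least $\Phi/(32\Lambda)$.
\end{proof}

Initially $\Phi\le d(V)^2\le\poly(n)$. By Lemma~\ref{lem:drop} and Markov's inequality, w.h.p.\ the algorithm ends with
\begin{equation}\label{eq:end}
\Phi<\frac1{n\,d(V)^2}.
\end{equation}

\paragraph{Correctness (expansion).}
Assume \eqref{eq:end}. Let $\chi$ be the indicator vector of any set $X\subseteq V$, and write $\|x\|_d=\sum_vd(v)|x_v|$. We show that $M\chi$ is close to $\chi$ and almost constant on each cluster.

Each averaging matrix $N$ has nonnegative entries and preserves $\sum_vd(v)x_v$, so $\|Nx\|_d\le\|x\|_d$ for all $x$. The quantity $\|\chi-N\chi\|_d$ is half the $\mu$-weight of the pairs separated by $X$. By Lemma~\ref{lem:circ}(iv), summed over the clusters of that round, it is at most $2K\partial_G(X)$. Thus
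\[
\|\chi-NM\chi\|_d\le\|\chi-N\chi\|_d+\|N(\chi-M\chi)\|_d\le2K\partial_G(X)+\|\chi-M\chi\|_d ,
\]
and the final matrix satisfies $\|\chi-M\chi\|_d\le2K\tau\,\partial_G(X)$.

If $u$ and $v$ have positive weight and share a final cluster, then \eqref{eq:end} gives
\[
|(M\chi)_u-(M\chi)_v|\le\sqrt n\,\|p_u-p_v\|\le\sqrt{n\Phi}<1/d(V).
\]
For each cluster $C$ of positive weight, let $\theta_C$ be the value of $M\chi$ at one of its vertices of positive weight. Since $|\theta_C|+|1-\theta_C|\ge1$,
\begin{align*}
\sum_{C}\min\{d(C\cap X),d(C\setminus X)\}&\le\sum_C\sum_{v\in C}d(v)|\chi_v-\theta_C|\\
&<\|\chi-M\chi\|_d+1\le2K\tau\,\partial_G(X)+1 .
\end{align*}
The first and last expressions are integers, so the first is at most $2K\tau\,\partial_G(X)=O(\sigma\log^4n)\,\partial_G(X)$. This is part (b). It completes the proof of Lemma~\ref{lem:ed}, and hence of Theorem~\ref{thm:flow}. \qed

\end{document}
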